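\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\h{\mathfrak{h}}
\def\GL{\mathbf{GL}}
\def\SL{\mathbf{SL}}
\def\SO{\mathbf{SO}}
\def\Sp{\mathbf{Sp}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\Ad{\mathrm{Ad}}
\def\hgt{\operatorname{ht}}
\newcommand\un[1]{\underline{#1}}
\newcommand\ip[1]{\langle #1\rangle}
\newcommand\eop{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\large Mellin--Barnes presentations with few integrations\\
for Whittaker wave functions of all split groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We express the Whittaker wave function of every split simple real group of rank $r$ by absolutely convergent Mellin--Barnes integrals in at most $r\log_2r+O(r)$ variables. Fewer than $r$ variables never suffice. For $G_2,F_4,E_6,E_7,E_8$ the integrals have $5,20,26,49,105$ variables, in each case fewer than the number of positive roots.
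\end{abstract}

\begin{center}{\it Keywords}: Whittaker function, Barnes integral, Baxter operator, exceptional group\end{center}

\section{Introduction}

{\bf 1}. Kharchev and Khoroshkin \cite{KK} wrote the Whittaker wave functions of the split classical groups as Mellin--Barnes integrals with one integration for each positive root. Here we remove the restriction to classical groups, and we lower the number of integrations from quadratic to almost linear in the rank.

Several other presentations are known. Bump's formula for $\GL(3)$ has two integrations \cite{Bu}. For $\GL(n)$ the recursion of Kharchev and Lebedev \cite{KL} has $n(n-1)/2$, and Stade's recursion from $n$ to $n-2$ has $\lfloor n^2/4\rfloor$ \cite{St}. For orthogonal and symplectic groups there are Ishii's formulas, recalled in \cite{IS1,IS2}, and the expansions in $\GL(n)$ wave functions due to Iorgov and Shadura \cite{IoS} and to Belousov, Derkachov and Khoroshkin \cite{BDK}. All of these are quadratic in the rank. For an arbitrary split group the wave function is the integral of the exponential of a Laurent polynomial \cite{Ri,Ch,La}. This always yields some Barnes integral, with a variable for each monomial. For exceptional groups we know of no earlier Barnes integral with at most one variable for each positive root.

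The saving for classical groups comes from deleting a middle site of the Toda chain, which cuts the chain in halves. This step was suggested by the mutations of quiver gauge theories \cite{BPZ}. Its proof rests on an Archimedean analogue of the Cauchy identity for rational Schur functions, see \cite{Koi}. The other classical series are then reduced to $\GL(n)$. The reduction for $\SO(n+1,n)$ is that of \cite{IoS,IS1}, and the one for $\Sp(2n,\R)$ is of the kind found in \cite{BDK}. For $\SO(n,n)$ we use kernels like those of \cite{GLO1} and a substitution which also occurs in \cite{IS2}.

For exceptional groups we work, as in \cite{KK}, with Lusztig coordinates and the Berenstein--Zelevinsky (BZ) transform. We choose reduced words adapted to abelian and Heisenberg nilradicals, and we group the monomials of the potential so that a beta integral handles several at once. In the abelian case the monomials correspond to the known inequalities for string cones \cite{Li,BZ,KS}.
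\bigskip

{\bf 2}. A {\em Barnes integral of order $D$} is an integral over a plane $\Re s=c$ in $\C^D$. Its integrand is a quotient of products of gamma functions of affine forms in $s$, multiplied by an exponential whose argument is affine in $s$ and in the point $x$ of the Cartan subalgebra. Put
$$T(n)=\sum_{k=1}^n\lfloor\log_2k\rfloor .$$

\begin{theorem}\label{main}
For real $\lambda$ the Whittaker wave function $\Psi_\lambda(x)$ is an explicit, absolutely convergent Barnes integral of the following order $D$; for $\SO(n,n)$ it is a sum of four such integrals with a common contour and a common exponential.
$$\begin{array}{c|cccc}
 &\GL(n,\R)&\SO(n+1,n)&\Sp(2n,\R)&\SO(n,n)\\ \hline
D&T(n)&T(n)+n&T(n)+n+1&T(n-1)+2n\\
|\Delta_+|&n(n-1)/2&n^2&n^2&n(n-1)
\end{array}$$
$$\begin{array}{c|ccccc}
 &G_2&F_4&E_6&E_7&E_8\\ \hline
D&5&20&26&49&105\\
|\Delta_+|&6&24&36&63&120
\end{array}$$
\end{theorem}

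Here $|\Delta_+|$ is the number of positive roots, the order obtained in \cite{KK} for the classical groups. Every simple group of rank $r\ge2$ thus has a presentation with $D<|\Delta_+|$ (regard $C_2$ as $B_2$). Also $T(n)<\lfloor n^2/4\rfloor$ for all $n\geq6$. In Section \ref{smellin} we show that $D\ge r$ is necessary, so the growth $r\log_2r$ is optimal up to the logarithm. We do not know whether the logarithm can be removed, and we do not claim that the exceptional orders are minimal.

Theorem \ref{main} combines Theorems \ref{tA}, \ref{tB}, \ref{tC}, \ref{tD} and \ref{tE}. To state the basic formula, write $\un\gamma=\sum_j\gamma_j$ for a tuple $\gamma$. For two tuples put $\Gamma(\gamma-\delta)=\prod_{j,k}\Gamma(\gamma_j-\delta_k)$, a number being a tuple of length one. A sign $\pm$ inside $\Gamma$ means the product over both signs. For $\gamma\in\C^a$ put
$$m(d\gamma)=\frac{d\gamma_1\cdots d\gamma_a}{(2\pi i)^a\,a!\prod_{j\ne k}\Gamma(\gamma_j-\gamma_k)} .$$
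We prove that for $a+b=n-1$, $x\in\R^a$, $x_0\in\R$ and $y\in\R^b$ the Whittaker functions $\psi$ of general linear groups satisfy
\begin{equation}\label{split}
\psi_\mu(x,x_0,y)=\int\frac{\Gamma(\gamma-\mu)\Gamma(\mu-\delta)}{\Gamma(\gamma-\delta)}\,
e^{(\un\gamma+\un\delta-\un\mu)x_0}\,\psi_\gamma(x)\psi_\delta(y)\,m(d\gamma)m(d\delta).
\end{equation}
The contour is $\Re\gamma_j=c_1$, $\Re\delta_j=c_2$, where $c_1>\Re\mu_k>c_2$ for all $k$. The case $b=0$ is the formula of \cite{KL}, and $a=b=1$ is that of \cite{Bu}.

\section{Generalities}
\subsection{Whittaker wave functions}

Let $G$ be a split simple real group or $\GL(n,\R)$, with Cartan subalgebra $\h$, Borel subgroup $B_+$, unipotent subgroups $N_\pm$, simple roots $\alpha_j$ and Chevalley generators $e_j,f_j$. Put $X_j(t)=\exp(te_j)$ and $Y_j(t)=\exp(tf_j)$. Let $\chi_j$ be the additive character of $N_+$ with $\chi_j(X_k(t))=\delta_{jk}t$.

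Take a reduced decomposition $w_0=s_{i_1}\cdots s_{i_d}$ and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. For $t\in\R_{>0}^d$ define $u\in N_+$, $F_j$ and $t^\mu$ by
$$Y(t)=Y_{i_1}(t_1)\cdots Y_{i_d}(t_d)\in u\,w_0B_+,\qquad F_j(t)=\chi_j(u),\qquad t^\mu=\prod_kt_k^{\ip{\mu,\beta_k^\vee}} .$$
For $\mu\in\h^*_\C$ and $x\in\h$ set
\begin{equation}\label{Phi}
\Phi_\mu(x)=e^{-\mu(x)}\int_{t>0}t^\mu e^{-W}\frac{dt}t,\qquad W=\sum_kt_k+\sum_je^{\alpha_j(x)}F_j(t).
\end{equation}
The wave function of \cite{KK} is $\Psi_\lambda=\Phi_{iw_0\lambda}$. Indeed, take the transpose of $Y(t)$ as the integration variable in \cite{KK}. The root attached there to $t_k$ is $-w_0\beta_k$, and the coordinates of the BZ transform add up to $\sum F_j$. So, with $\mu=iw_0\lambda$,
$$\Psi_\lambda(x)=e^{-i\lambda(x)}\int_{t>0} t^\mu\exp\Big(-\sum_jF_j-\sum_ke^{\alpha_{i_k}(x)}t_k\Big)\frac{dt}t .$$
The substitution $t_k\to e^{-\alpha_{i_k}(x)}t_k$ conjugates $Y(t)$ by $e^x$. It multiplies $F_j$ by $e^{\alpha_j(x)}$ and $t^\mu$ by $e^{(w_0\mu-\mu)(x)}$, which gives \eqref{Phi}.

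We use the following known facts. Each $F_j$ is a generalized minor of $Y(t)$ divided by a monomial, hence a Laurent polynomial with nonnegative coefficients \cite[Theorem 5.8]{BZ}. The cone of all $Y(t)$, the measure $dt/t$ and the functions $t^\mu$, $\sum t_k$, $F_j$ on the cone do not depend on the reduced word. The integral \eqref{Phi} converges absolutely, is entire in $\mu$, and solves the Toda equation \cite{Ri,Ch,La}
\begin{equation}\label{toda}
\Big(\Delta-\sum_j(\alpha_j,\alpha_j)e^{\alpha_j(x)}\Big)\Phi_\mu=(\mu,\mu)\Phi_\mu .
\end{equation}

\begin{lemma}\label{lest}
{\rm a)} The origin is an interior point of the Newton polytope of $W$.

{\rm b)} For each $\mu$ there is $M$ such that $|\Phi_\mu(x)|\le M\exp\big(M\|x\|-\max_je^{\alpha_j(x)/2}\big)$.

{\rm c)} Let $\mu$ be real and strictly dominant. Then $e^{\mu(x)}\Phi_\mu(x)$ is bounded and tends to $\prod_{\beta>0}\Gamma(\ip{\mu,\beta^\vee})$ as all $\alpha_j(x)\to-\infty$. Any nonempty product of derivatives and multiplications by $e^{\alpha_j(x)}$ turns it into a bounded function with limit $0$.
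\end{lemma}

{\bf Proof}. If a) failed, $W$ would be nonincreasing under translation of $\log t$ in some direction, and \eqref{Phi} would diverge at $\mu=0$.

For a word beginning with $j$ we have $F_j=1/t_1$. Indeed, $Y_j(t_1)\in X_j(1/t_1)s_jB_+$, and the product of the other factors lies in $B_+s_jw_0B_+=(\ker\chi_j)s_jw_0B_+$, where $\ker\chi_j$ is normalized by $s_j$. Hence, for every word,
\begin{equation}\label{Ft}F_j\cdot\textstyle\sum_kt_k\ge1 .\end{equation}
So $W/2\ge e^{\alpha_j(x)/2}$. By a) we also have $W\ge\varepsilon\exp(\varepsilon\|\log t\|-M'\|x\|)$ for some $\varepsilon>0$ and $M'$. Estimate one factor $e^{-W/2}$ by the first inequality, and the other by $C_NW^{-N}$ with $N$ large. This gives b).

The operators in c) insert into the integral a polynomial without constant term in $e^{\alpha_j}$ and $e^{\alpha_j}F_j$. By \eqref{Ft} the new integrand is at most $C(1+\sum t_k)^Nt^\mu e^{-\sum t_k}$, so dominated convergence applies. \eop

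The next lemma is a variant of the uniqueness argument of Baudoin and O'Connell \cite{BO}.

\begin{lemma}\label{luniq}
Let $\mu$ be real and strictly dominant, and let $\Omega$ be $\h$ or a closed half-space. Let $\varphi$ be a smooth solution of \eqref{toda} on $\Omega$ which vanishes on the boundary. If $h=e^{\mu(x)}\varphi$ is bounded and tends to $0$ along every path $x=-\tau\mu+o(\tau)$, $\tau\to+\infty$, in $\Omega$, then $\varphi=0$.
\end{lemma}

{\bf Proof}. We have $\frac12\Delta h-(\mu,\nabla h)=Vh$ with $V\ge0$. Let $x_\tau$ be Brownian motion with drift $-\mu$ started at $x$. By It\^o's formula, $h(x_\tau)\exp(-\int_0^\tau V)$, stopped on the boundary, is a bounded martingale. Its limit is $0$, so $h(x)=0$. \eop

\subsection{Baxter operators and Plancherel formula}

For $\GL(n,\R)$ we write $\psi_\mu$ in place of $\Phi_\mu$, with $\alpha_j=x_j-x_{j+1}$, and $\psi=1$ for $n=0$. Put $E(v_1,\dots,v_k)=\exp(-\sum_{j<k}e^{v_j-v_{j+1}})$, and let $x\vee y=(x_1,y_1,x_2,y_2,\dots)$. A prime deletes the last entry of a tuple. Givental's formula \cite{GKLO} reads
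\begin{equation}\label{giv}
\psi_\mu(x)=\int_{\R^{n-1}}e^{-\mu_n(\un x-\un y)}E(x\vee y)\,\psi_{\mu'}(y)\,dy .
\end{equation}
The function $\psi_\mu$ is symmetric in $\mu$ and satisfies $|\psi_\mu|\le\psi_{\Re\mu}$. For a number $c$ added to all entries,
$$\psi_{\mu+c}(x)=e^{-c\un x}\psi_\mu(x),\qquad\psi_\mu(x+c)=e^{-c\un\mu}\psi_\mu(x);$$
moreover $\psi_\mu(x)=\psi_{-\mu}(-x_n,\dots,-x_1)$. For $x,y\in\R^n$ let $Q_\eta(x,y)=e^{\eta(\un x-\un y)}E(x\vee y)$. By \cite{GLO2}, whenever the arguments of the gamma functions have positive real parts,
\begin{align}
\int Q_\eta(x,y)\psi_\mu(x)\,dx&=\Gamma(\eta-\mu)\psi_\mu(y),\label{Q1}\\
\int Q_\eta(x,y)\psi_\mu(y)\,dy&=\Gamma(\eta+\mu)\psi_\mu(x).\label{Q2}
\end{align}
The Plancherel formula \cite{Ko,OSZ} says that $f\mapsto\hat f(\gamma)=\int f\psi_{-\gamma}\,dx$ extends to a unitary map from $L^2(\R^n)$ onto the symmetric functions in $L^2(i\R^n,m)$, with inverse $f=\int\hat f(\gamma)\psi_\gamma\,m(d\gamma)$. By truncation, either transform is given almost everywhere by its integral when that integral converges absolutely.

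\section{$\GL(n,\R)$}
\subsection{Cauchy identity}

\begin{proposition}\label{pcauchy}
Let $a+b=n-1$, $\gamma\in\C^a$, $\delta\in\C^b$, and $\Re\gamma_j>\Re\mu_k>\Re\delta_l$ for all $j,k,l$. Then, with absolute convergence,
\begin{equation}\label{cauchy}
\int_{\R^a\times\R^b}\psi_\mu(x,0,y)\psi_{-\gamma}(x)\psi_{-\delta}(y)\,dx\,dy=\frac{\Gamma(\gamma-\mu)\Gamma(\mu-\delta)}{\Gamma(\gamma-\delta)} .
\end{equation}
\end{proposition}

{\bf Proof}. Denote the integral by $I(\mu;\gamma,\delta)$. For real parameters all integrands below are positive. The computation then proves their integrability, and this justifies it for complex parameters.

For $n=1$ both sides equal $1$. Let $n>1$. Reversing the order and the signs of the coordinates exchanges $a$ and $b$, so we may assume $a\ge1$. Put
$$J=\int_{\R^a\times\R^b}\psi_{\mu'}(p,q)\,E(p_a,0,q_1)\,\psi_{-\gamma}(p)\psi_{-\delta}(q)\,dp\,dq ,$$
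omitting $q_1$ if $b=0$. Expand $\psi_\mu(x,0,y)$ by \eqref{giv}, with integration variables $(p,q)$. The kernel factors as
$$Q_{-\mu_n}(x,p)\,E(p_a,0,q_1)\,Q_{\mu_n}(q,y).$$
Integrating over $x$ by \eqref{Q1} and over $y$ by \eqref{Q2}, we get
$$I(\mu;\gamma,\delta)=\Gamma(\gamma-\mu_n)\Gamma(\mu_n-\delta)\,J .$$
Next let $x\in\R^{a-1}$, and expand $\Gamma(\gamma_a-\mu')\psi_{\mu'}(x,0,y)$ by \eqref{Q1}, with integration variables $(p,q)$. Now the kernel factors as
$$e^{\gamma_a(\un p-\un x)}E(p\vee x)\;E(p_a,0,q_1)\;Q_{\gamma_a}(q,y).$$
Multiply by $\psi_{-\gamma'}(x)\psi_{-\delta}(y)$, and integrate over $x$ by \eqref{giv} and over $y$ by \eqref{Q2}. This gives
$$\Gamma(\gamma_a-\mu')\,I(\mu';\gamma',\delta)=\Gamma(\gamma_a-\delta)\,J .$$
Eliminating $J$, we obtain a recursion which the right side of \eqref{cauchy} also satisfies. \eop

\subsection{Whittaker function}

For a real tuple $L$ put $v(L)=\sum_{j<k}|L_j-L_k|$ and $\|L\|=\max|L_j|$.

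\begin{theorem}\label{tA}
Formula \eqref{split} holds for all complex $\mu$. Applied recursively with $|a-b|\le1$, it presents $\psi_\mu(x)$ as a Barnes integral of order $T(n)$. The integral of the absolute value of its integrand is at most
\begin{equation}\label{bound}
C(1+\|\Im\mu\|)^N\exp\big(-\tfrac\pi2v(\Im\mu)\big),
\end{equation}
locally uniformly in $x$ and $\Re\mu$. A bound of this form persists if a polynomial is inserted in the integrand.
\end{theorem}

{\bf Proof}. We first need an inequality of the kind used in \cite{IoS}. For $L\in\R^n$ and $Z\in\R^{n-1}$,
\begin{equation}\label{ineq}
\sum_{j,k}|Z_j-L_k|-v(Z)-v(L)\ \ge\ 2\max(\|Z\|-\|L\|,0).
\end{equation}
Let $\nu(\tau)=\#\{k:L_k<\tau\}-\#\{j:Z_j<\tau\}$. Counting the pairs separated by $\tau$ shows that the left side equals $\int\nu(\nu-1)\,d\tau$. The integrand is nonnegative. It is at least $2$ on the part of the convex hull of $L\cup Z$ outside the convex hull of $L$. This proves \eqref{ineq}.

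Now argue by induction on $n$. Put $L=\Im\mu$ and $Z=(\Im\gamma,\Im\delta)$. Use Stirling's formula, and \eqref{bound} for the integrals presenting $\psi_\gamma$ and $\psi_\delta$. Up to polynomial factors, the integrand of \eqref{split} is bounded by
$$\exp\frac\pi2\Big(v(Z)-\sum_{j,k}|Z_j-L_k|\Big)\le e^{-\frac\pi2v(L)}\,e^{-\pi\max(\|Z\|-\|L\|,0)} .$$
Integration over $Z$ gives \eqref{bound}. The same estimate shows that the right side of \eqref{split} is continuous and, by Cauchy's theorem, independent of the admissible $c_1,c_2$.

By translation it suffices to prove \eqref{split} for $x_0=0$, and we may take $c_1=-c_2=c$ large. At the point $(x,0,y)$ the form $\un x-\un y$ is a combination of all the simple roots with coefficients at least $1$. By Lemma \ref{lest}\,b), the function $e^{c(\un x-\un y)}\psi_\mu(x,0,y)$ is therefore square integrable. Its transform in $x$ and $y$ at $(\gamma-c,\delta+c)$ is \eqref{cauchy}. The Plancherel formula gives \eqref{split} almost everywhere, hence everywhere.

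The order satisfies $D_0=D_1=0$ and $D_n=n-1+D_{\lfloor(n-1)/2\rfloor}+D_{\lfloor n/2\rfloor}$. Thus $D_n-D_{n-1}=1+D_{\lfloor n/2\rfloor}-D_{\lfloor n/2\rfloor-1}$ for $n\geq2$. By induction this difference is $\lfloor\log_2n\rfloor$. \eop

\section{$\SO(n+1,n)$}

In Sections 4--6 we have $\h=\R^n$ and $\alpha_j=x_j-x_{j+1}$ for $j<n$. The last simple root is $x_n$, $2x_n$ and $x_{n-1}+x_n$ respectively. The corresponding functions \eqref{Phi} are denoted by $\Phi^B$, $\Phi^C$, $\Phi^D$. Put
$$K_\mu(\gamma)=\frac{\Gamma(\gamma\pm\mu)}{\prod_{j<k}\Gamma(\gamma_j+\gamma_k)},\qquad\gamma\in\C^n .$$

\begin{theorem}\label{tB}
For $c>\max|\Re\mu_j|$, substitution of the integral of Theorem \ref{tA} into the Iorgov--Shadura expansion
\begin{equation}\label{B}
\Phi^B_\mu(x)=\int_{\Re\gamma_j=c}K_\mu(\gamma)\psi_\gamma(x)\,m(d\gamma)
\end{equation}
gives an absolutely convergent Barnes integral of order $T(n)+n$.
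\end{theorem}

{\bf Proof}. Let $Z=\Im\gamma$. By \eqref{bound}, after the inner integrations the absolute value is bounded by a polynomial times
\begin{equation}\label{Bb}
\exp\frac\pi2\Big(\sum_{j<k}\big(|Z_j+Z_k|+|Z_j-Z_k|\big)-2n\sum_j|Z_j|\Big)\le e^{-\pi\sum|Z_j|} .
\end{equation}
So the integral converges absolutely and does not depend on $c$.

To check \eqref{B} in our normalization we use the theorem of Ishii and Stade \cite{IS1}, in the form given in \cite{BiZ} for the integrals of \cite{GLO1}:
$$\int_{\R^n}\Phi^B_\mu(x)\psi_{-\gamma}(x)\,dx=K_\mu(\gamma)\qquad\text{if }\ \Re\gamma_j>|\Re\mu_k|\ \text{ for all }j,k.$$
For large $c$ the function $e^{c\un x}\Phi^B_\mu$ is square integrable by Lemma \ref{lest}\,b), and the Plancherel formula gives \eqref{B}. \eop

\section{$\Sp(2n,\R)$}
\subsection{Baxter transforms}

Fix $0<c<\frac12$, and assume for now that $c>\mu_1>\dots>\mu_n>0$. We say that $f$ has {\em leading coefficient} $\kappa$ if $e^{\mu(x)}f$ is bounded and tends to $\kappa$ along all paths $x=-\tau\mu+o(\tau)$. Put $\kappa_0=\prod_{j<k}\Gamma(\mu_j\pm\mu_k)$. By Lemma \ref{lest}\,c), the leading coefficients of $\Phi^B_\mu,\Phi^C_\mu,\Phi^D_\mu$ are $\kappa_0\Gamma(2\mu)$, $\kappa_0\Gamma(\mu)$ and $\kappa_0$.

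Define $(Q_\eta f)(y)=\int Q_\eta(x,y)f(x)\,dx$ and
$$U_1=Q_{1/2}\Phi^B_\mu,\qquad U_2=Q_1U_1,\qquad H_n=\Delta-2\sum_{j<n}e^{x_j-x_{j+1}} .$$

\begin{proposition}\label{pU}
{\rm a)} The leading coefficients of $U_1(x+\log4)$ and $U_2(x+\log4)$ are
$$\kappa_0\Gamma(\mu)\prod_j\frac{\sqrt\pi}{2\cos\pi\mu_j}\qquad\text{and}\qquad\kappa_0\prod_j\frac{\pi^{3/2}}{\sin2\pi\mu_j} .$$

{\rm b)} The functions $U_1,U_2$ satisfy
\begin{align*}
\big(H_n-(\mu,\mu)\big)U_1&=e^{x_n}(\partial_n+\tfrac12)U_1,\\
\big(H_n-(\mu,\mu)\big)U_2&=\big(e^{x_n}(\partial_n+\tfrac12)(\partial_n+1)-e^{x_{n-1}}\big)U_2\qquad(n\geq 2).
\end{align*}

{\rm c)} They are given by \eqref{B} with the extra factors $\Gamma(\frac12-\gamma)$ and $\Gamma(\frac12-\gamma)\Gamma(1-\gamma)$ respectively.
\end{proposition}

{\bf Proof}. a) We have
\begin{equation}\label{conv}
Q_\eta(y+v,y)=\prod_j\exp(\eta v_j-e^{v_j})\cdot\exp\Big(-\sum_{j<n}e^{y_j-y_{j+1}-v_{j+1}}\Big).
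\end{equation}
The last factor is at most $1$ and tends to $1$ along our paths. By dominated convergence, $Q_\eta$ with $\eta>\mu_1$ multiplies leading coefficients by $\Gamma(\eta-\mu)$. The shift by $\log4$ multiplies them by $4^{-\un\mu}$. Now apply the duplication and reflection formulas.

b) Direct differentiation shows that $H_n$ gives the same result on $Q=Q_\eta(x,y)$ whether it acts in $x$ or in $y$, and that
\begin{align*}
e^{x_n}Q&=e^{y_n}(\partial_{y_n}+\eta)Q,\\
(\tfrac12-\partial_{x_n})(e^{x_n}Q)&=\big(e^{y_n}(\partial_{y_n}+\tfrac12)(\partial_{y_n}+\eta)-e^{y_{n-1}}\big)Q .
\end{align*}
Equation \eqref{toda} reads $(H_n-(\mu,\mu))\Phi_\mu^B=e^{x_n}\Phi_\mu^B$. Apply $Q_{1/2}$ and then $Q_1$ to it, and integrate by parts. This is legitimate by a cutoff argument. The kernel and its derivatives decay doubly exponentially in $x$, except as $x_1\to-\infty$, where they are $O(e^{\eta x_1})$. The functions are $O(e^{-\mu(x)})$, and $\mu_1<\eta$.

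c) The function $|K_\mu|^2$ times the density of $m$ is bounded by a polynomial times the square of \eqref{Bb}. So $e^{c\un x}\Phi^B_\mu\in L^2$ by \eqref{B}. Conjugation by $e^{c\un x}$ turns $Q_\eta$ into $Q_{\eta-c}$. By \eqref{conv} this operator is dominated by convolution with an integrable function, so it is bounded on $L^2$. By \eqref{Q2} it multiplies the transform at $\gamma-c$ by $\Gamma(\eta-\gamma)$. The Plancherel formula finishes the proof. \eop

\subsection{Whittaker function}

\begin{theorem}\label{tC}
For $\max|\Re\mu_j|<c<\frac12$,
$$\Phi^C_\mu(x)=\frac1{2\pi i}\prod_j\frac{2\cos\pi\mu_j}{\sqrt\pi}\int
\Gamma(s)(2e^{x_n})^{-s}\,4^{-\un\gamma}\,\Gamma(\tfrac12-\gamma)K_\mu(\gamma)\psi_\gamma(x)\,m(d\gamma)\,ds,$$
where $\Re\gamma_j=c$ and $\Re s=1$. With Theorem \ref{tA} this is an absolutely convergent Barnes integral of order $T(n)+n+1$.
\end{theorem}

{\bf Proof}. Convergence follows from \eqref{Bb}. Both sides are holomorphic in $\mu$, so we may assume $c>\mu_1>\dots>\mu_n>0$. Let $\varphi(x)=\exp(-2e^{x_n})U_1(x+\log4)$. Proposition \ref{pU}\,b) gives $(H_n-4e^{2x_n})\varphi=(\mu,\mu)\varphi$, which is \eqref{toda}. By part a) and Lemma \ref{luniq},
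$$\Phi^C_\mu=\varphi\prod_j\frac{2\cos\pi\mu_j}{\sqrt\pi}.$$
It remains to insert part c) and the formula
\begin{equation}\label{cahen}
e^{-z}=\frac1{2\pi i}\int_{\Re s=c_0}\Gamma(s)z^{-s}ds,\qquad z>0,\quad c_0>0 .
\end{equation}
\eop

\section{$\SO(n,n)$}

Write $[\gamma]$ for the product of the entries of $\gamma$.

\begin{theorem}\label{tD}
For $n\ge2$ and $\max|\Re\mu_j|<c<\frac12$,
\begin{multline*}
\Phi^D_\mu(x)=\frac1{4\pi i}\prod_j\frac{\sin2\pi\mu_j}{\pi\mu_j}\int K_\mu(\gamma)\Gamma(1-2\gamma)\Gamma(\delta-\gamma)\frac{\Gamma(\sigma\pm\xi)}{\Gamma(2\sigma)}\\
\times R\;\psi_\delta(x')e^{-\xi x_n}\,m(d\gamma)m(d\delta)\,d\xi .
\end{multline*}
Here $\gamma\in\C^n$, $\delta\in\C^{n-1}$, the contour is $\Re\gamma_j=c$, $\Re\delta_j=1$, $\Re\xi=0$, and
$$\sigma=\un\delta-\un\gamma,\qquad R=[\gamma]-\frac\xi\sigma[\mu]+\frac{(\sigma+\xi)(\sigma-\xi)}{\sigma(2\sigma+1)}\big([\delta]-2[\gamma]\big).$$
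With Theorem \ref{tA} this is a sum of four absolutely convergent Barnes integrals of order $T(n-1)+2n$.
\end{theorem}

{\bf Proof}. On the contour $\Re\sigma>0$, and the integral over $\xi$ of the absolute value of $R\,\Gamma(\sigma\pm\xi)/\Gamma(2\sigma)$ grows polynomially. So convergence follows from \eqref{bound} and \eqref{Bb}. Each of the four summands of $R$ is a quotient of products of affine forms $l=\Gamma(l+1)/\Gamma(l)$. As before we may assume $c>\mu_1>\dots>\mu_n>0$. Write $\Phi=\Phi^D_\mu$ and $\bar\Phi(x)=\Phi(x',-x_n)$.

{\em The odd part.} Put
$$w=-2\log\big(2\cosh\tfrac{x_n}2\big),\qquad S=-\tanh\tfrac{x_n}2,\qquad U(x',w)=U_2\big((x',w)+\log4\big).$$
Then $\partial_{x_n}=S\partial_w$ and $S^2=1-4e^w$. Consequently
$$\partial_{x_n}^2(SU)=S\big(\partial_w^2-4e^w(\partial_w+\tfrac12)(\partial_w+1)\big)U,\qquad 2e^{-w}-4=2(e^{x_n}+e^{-x_n}).$$
With Proposition \ref{pU}\,b) this shows that $SU$ solves \eqref{toda}. So does $\Phi-\bar\Phi$, and both vanish at $x_n=0$. On the half-space $x_n\le0$ we have $0<e^{\mu(x)}\bar\Phi\le\kappa_0e^{2\mu_nx_n}$. There $w-x_n$ is bounded, and it tends to $0$ as $x_n\to-\infty$. Lemma \ref{luniq} and Proposition \ref{pU}\,a) now give
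\begin{equation}\label{odd}
\Phi-\bar\Phi=SU\prod_j\frac{\sin2\pi\mu_j}{\pi^{3/2}}
\end{equation}
on this half-space, hence everywhere, since both sides are odd in $x_n$.

{\em The even part.} The top Toda Hamiltonian of $\GL(k)$ is given by $A_0=1$, $A_1=-\partial_1$ and $A_k=-\partial_kA_{k-1}+e^{x_{k-1}-x_k}A_{k-2}$. It commutes with $H_k$, and $A_k\psi_\gamma=[\gamma]\psi_\gamma$ \cite{KL,GKLO}. Put
$$P=-\partial_nA_{n-1}+\big(e^{x_{n-1}-x_n}-e^{x_{n-1}+x_n}\big)A_{n-2} .$$
Its commutator with the operator in \eqref{toda} is the difference between $[A_n,H_n]$ and the image of $[A_n,H_n]$ under $x_n\to-x_n$. So this commutator vanishes. Lemma \ref{lest}\,c) and Lemma \ref{luniq} then give $P\Phi=[\mu]\Phi$. As $P$ is odd in $x_n$,
$$2[\mu]\Phi=([\mu]+P)(\Phi-\bar\Phi).$$
In the coordinates $(x',w)$ we have $P=SA_n$, because $e^{-x_n}-e^{x_n}=Se^{-w}$. Thus \eqref{odd} yields
$$\Phi=\frac12\prod_j\frac{\sin2\pi\mu_j}{\pi^{3/2}\mu_j}\;\Big([\mu]S+(1-4e^w)A_n+2e^wA_{n-1}\Big)U .$$

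{\em The integral.} By Proposition \ref{pU}\,c), the duplication formula and \eqref{split} with $b=0$,
$$U=\pi^{n/2}\int K_\mu(\gamma)\Gamma(1-2\gamma)\Gamma(\delta-\gamma)\,\psi_\delta(x')e^{\sigma w}\,m(d\gamma)m(d\delta).$$
The operators $A_n$ and $A_{n-1}$ insert $[\gamma]$ and $[\delta]$. Finally, inversion of the beta integral gives
$$e^{\sigma w}=\frac1{2\pi i}\int_{\Re\xi=0}\frac{\Gamma(\sigma\pm\xi)}{\Gamma(2\sigma)}e^{-\xi x_n}d\xi .$$
Since $Se^{\sigma w}=\sigma^{-1}\partial_{x_n}e^{\sigma w}$, multiplication by $S$ inserts $-\xi/\sigma$. Multiplication by $e^w$ inserts $(\sigma^2-\xi^2)/(2\sigma(2\sigma+1))$. These insertions add up to $R$. \eop

\section{Exceptional groups}
\subsection{BZ transform}

Put $\bar s_i=X_i(-1)Y_i(1)X_i(-1)$ and $\bar w_k=\bar s_{i_1}\cdots\bar s_{i_k}$. The vectors $e_{\beta_k}=\Ad(\bar w_{k-1})e_{i_k}$ and $e_{-\beta_k}=\Ad(\bar w_{k-1})f_{i_k}$ belong, up to sign, to a Chevalley basis. Define
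$$z_k=z_{\beta_k}=t_k^{-1}\prod_{l<k}t_l^{-\ip{\beta_k,\beta_l^\vee}},\qquad g_k=\exp(z_ke_{\beta_k})\exp(-z_k^{-1}e_{-\beta_k}).$$
The $\SL(2)$ identity $Y_i(t)=X_i(1/t)Y_i(-t)\,t^{-\alpha_i^\vee}\bar s_i$ gives, by induction on $k$,
$$Y_{i_1}(t_1)\cdots Y_{i_k}(t_k)=g_1\cdots g_k\Big(\prod_{l\le k}t_l^{-\beta_l^\vee}\Big)\bar w_k=g_1\cdots g_k\,\bar w_k\prod_{l\le k}z_l^{-\alpha_{i_l}^\vee} .$$
So if $g_1\cdots g_d\in uN_-$ with $u\in N_+$, then $F_j=\chi_j(u)$. Comparing the two torus factors gives $t_kz_k=\prod_{l<k}z_l^{-\ip{\alpha_{i_k},\alpha_{i_l}^\vee}}$. Hence, if $k^+$ is the next position with the same letter as $k$,
\begin{equation}\label{ratio}
\frac{t_k}{t_{k^+}}=z_kz_{k^+}\prod_{k<l<k^+}z_l^{\ip{\alpha_{i_k},\alpha_{i_l}^\vee}} .
\end{equation}

We now choose the word. Let $\theta$ be the highest root, let $a$ be a node of the Dynkin diagram, and let $\deg\beta$ be the coefficient of $\alpha_a$ in $\beta$. We use nodes of two kinds:
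\begin{itemize}
\item {\em abelian}: $\deg\theta=1$;
\item {\em Heisenberg}: $\deg\beta=\ip{\beta,\theta^\vee}$ for all $\beta$, and $\theta$ has odd height $2h+1$.
\end{itemize}
In the second case $\theta$ is the only root of degree $2$, and $\beta\mapsto\theta-\beta$ permutes the roots of degree $1$.

A {\em level} is the set of roots of positive degree with a given slope $\hgt\beta/\deg\beta$. Neither the sum nor the difference of two roots of one level is a root. As $p$ grows from $0$ to $\infty$, the functional $\hgt-p\deg$ leaves the dominant chamber and crosses the walls of one level after another. This produces a reduced word, the {\em layer} of $a$, in which each level is a block of commuting letters.

The simple roots of the final chamber are the $\alpha_j$ with $j\ne a$, and one root of negative degree. So the layer is completed to a word for $w_0$ by any longest word of the diagram with the last letter of the layer deleted. We build that word from layers again.

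To compute a layer, note that in a chamber $w$ on the path the next level consists of all the simple roots $w\alpha_i$ of positive degree. Indeed, a root $\beta$ of a later level is a sum of two roots positive in that chamber. For $\beta=\theta$ take summands of degree $1$ and heights $h,h+1$. For $\deg\beta=1$ write $\beta=\beta_0+\alpha_j$ with $j\neq a$. This works unless $\{\theta\}$ is the next level and $\hgt\beta=h+1$, and then we write $\beta=\theta+(\beta-\theta)$. In terms of $n_i=\deg w\alpha_i$ we obtain the following rule.
\begin{quote}
$(*)$ Start from $n_i=\delta_{ia}$. The next block consists of all $j$ with $n_j>0$. Appending $j$ replaces each $n_i$ by $n_i-\ip{\alpha_i,\alpha_j^\vee}n_j$.
\end{quote}

In a Heisenberg layer let $o$ be the position of $\theta$. An {\em arrow} $k\to l$ is a pair of positions $k<l$, different from $o$, which lie in consecutive blocks of a layer and whose letters are adjacent in the diagram. A {\em central pair} is an unordered pair $\{k,l\}$, possibly with $k=l$, in the block preceding $o$, such that $\alpha_{i_o}+\alpha_{i_k}+\alpha_{i_l}$ is a root.

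\begin{proposition}\label{pF}
For a word built from layers, $\sum_jF_j$ is the sum over its layers of
\begin{equation}\label{layer}
z_{\rm first}+\sum_{k\to l}\frac{z_l}{z_k}+\sum_{\{k,l\}\ \rm central}\frac{z_o}{z_kz_l}\Big(1+\frac{t_k}{t_{k^+}}\Big)\Big(1+\frac{t_l}{t_{l^+}}\Big),
\end{equation}
where $z_{\rm first}$ is the first variable of the layer. If $z_\beta$ is given weight $\beta$, then $F_j$ is the part of weight $\alpha_j$.
\end{proposition}

{\bf Proof}. The coefficients of $F_j$ are nonnegative, so it suffices to find them up to sign. We multiply the $g_k$ of the first layer level by level. Suppose that on reaching the chamber $w$ their product is $uv$, with $u\in N_+$ and
$$v=\prod_\gamma\exp(c_\gamma e_{-\gamma}).$$
The product runs over the roots already crossed, in the order of the word. Let the next level have slope $p$, and put $Z=\sum z_\beta e_\beta$, summed over this level. The element $v\exp Z$ lies in $wN_+w^{-1}$. It therefore factors as $\tilde u\tilde v$, with factors in the intersections of this group with $N_+$ and $N_-$. The new pair is
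\begin{equation}\label{step}
u\tilde u,\qquad\tilde v\prod_\beta\exp(-z_\beta^{-1}e_{-\beta}),
\end{equation}
and the level contributes $\chi_j(\tilde u)$ to $F_j$. The first level contributes $z_{\rm first}$ to $F_a$. Afterwards $\chi_a(\tilde u)=0$, because $\alpha_a$ has been crossed.

Let $j\ne a$, and regard $c_\gamma$ as an independent variable of weight $-\gamma$. The factorization is polynomial and commutes with the Cartan subgroup, so $\chi_j(\tilde u)$ is a polynomial of weight $\alpha_j$. The functional $\hgt-p\deg$ equals $1$ on $\alpha_j$. It vanishes on the weights of the new $z_\beta$ and is positive on the weights of the $c_\gamma$. The latter values are integers, except on the level $\{\theta\}$, where they lie in $\frac12+\mathbb Z$. Together with $\deg\alpha_j=0$ this leaves only the following monomials:
\begin{enumerate}
\item $z_\beta c_\gamma$, where $\deg\beta=\deg\gamma=1$ and $\beta-\gamma=\alpha_j$;
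\item $z_\theta c_\gamma c_\delta$, where $\hgt\gamma=\hgt\delta=h$ and $\theta-\gamma-\delta=\alpha_j$;
\item $z_{\theta-\gamma}z_{\theta-\delta}c_\theta$, for the same $\gamma,\delta$.
\end{enumerate}

Every coordinate $c_\gamma$ or $c_\theta$ in this list equals $-1/z_\gamma$ or $-1/z_\theta$ when it is used. By \eqref{step} this is clear if it comes from the preceding level. The remaining case is a root $\gamma$ of height $h$, used on the level of slope $h+1$. In between, $c_\gamma$ is replaced by a polynomial of weight $-\gamma$ in $z_\theta$ and the old coordinates. The functional $\hgt-(h+\frac12)\deg$ equals $\frac12$ on $-\gamma$, so each monomial contains exactly one old coordinate. By degree it then contains no $z_\theta$. Setting $z_\theta=0$ shows that $c_\gamma$ is unchanged.

Now we find the coefficients. The part of $\chi_j(\tilde u)$ linear in the $c_\gamma$ is the $e_j$-component of $e^{-\mathrm{ad}\,Z}\sum c_\gamma e_{-\gamma}$. On the level $\{\theta\}$, the part linear in $z_\theta$ is the $e_j$-component of $z_\theta\Ad(v)e_\theta$. Recall Chevalley's rule $[e_\beta,e_\gamma]=\pm(q+1)e_{\beta+\gamma}$, where $q$ is maximal with $\gamma-q\beta$ a root. It gives the coefficient $\pm1$ in case 1, except that the coefficient is $\pm2$ if $\beta+\gamma=\theta$. In cases 2 and 3 it gives $\pm1$; for $\gamma=\delta$ a factor $2$ cancels the $1/2!$ of the exponential.

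In the chamber $w$ between two consecutive levels, the roots of the later level are $w\alpha_{i_l}$ and those of the earlier one are $-w\alpha_{i_k}$. Hence the monomials of case 1 which do not straddle $\theta$ correspond exactly to the arrows. Likewise the pairs $\gamma,\delta$ of case 2 are the central pairs. For such $\gamma=\beta_k$ we have $\theta-\gamma=ws_{i_o}\alpha_{i_k}=\beta_{k^+}$, and \eqref{ratio} gives $t_k/t_{k^+}=z_\gamma z_{\theta-\gamma}/z_\theta$. So the remaining monomials add up to the terms
$$\frac{z_\theta}{z_\gamma z_\delta}+\frac{z_{\theta-\gamma}}{z_\delta}+\frac{z_{\theta-\delta}}{z_\gamma}+\frac{z_{\theta-\gamma}z_{\theta-\delta}}{z_\theta}$$
of the last sum in \eqref{layer}.

At the end of the layer, $v$ lies in the unipotent group of all roots of negative degree. The later $g_k$ have degree $0$ and normalize this group, so $v$ no longer affects the $N_+$-factor. Their product is the corresponding product for the smaller diagram, conjugated by the lift of the layer. This conjugation sends simple root vectors to simple root vectors up to sign. Induction on the rank completes the proof. \eop

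\subsection{Whittaker function}

\begin{lemma}\label{lterms}
For $G_2,F_4,E_6,E_7,E_8$ let $D=5,20,26,49,105$ respectively. There are a word built from layers, a set $\mathcal P$ of positions for which the pairs $\{k,k^+\}$ are disjoint, and a decomposition $\sum_jF_j=\sum_{\nu=1}^D\phi_\nu$ with the following property. Each $\phi_\nu$ is part of a single $F_{j(\nu)}$, and is a Laurent monomial in $t$ times a product of factors $t_k+t_{k^+}$ with $k\in\mathcal P$.
\end{lemma}

These data are listed in Appendix A. Define affine forms $\ell_k$ and $\kappa_k$ in $s\in\C^D$ by
\begin{equation}\label{forms}
t^\mu\prod_\nu\phi_\nu^{-s_\nu}=\prod_{k=1}^dt_k^{\ell_k}\prod_{k\in\mathcal P}(t_k+t_{k^+})^{-\kappa_k} .
\end{equation}

\begin{theorem}\label{tE}
For every complex $\mu$,
$$\Phi_\mu(x)=\frac{e^{-\mu(x)}}{(2\pi i)^D}\int\prod_{\nu=1}^D\Gamma(s_\nu)e^{-s_\nu\alpha_{j(\nu)}(x)}\prod_{k=1}^d\Gamma(\ell_k)\prod_{k\in\mathcal P}\frac{\Gamma(\ell_k+\ell_{k^+}-\kappa_k)}{\Gamma(\ell_k+\ell_{k^+})}\,ds .$$
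The contour is any plane $\Re s=c$ on which all arguments of gamma functions have positive real parts. Such planes exist, and the integral converges absolutely.
\end{theorem}

{\bf Proof}. By Lemma \ref{lest}\,a) there are $b_k>0$, and weights $\omega_M>0$ on the monomials $M$ of $\sum F_j$, such that $\prod_MM^{-\omega_M}=\prod_kt_k^{b_k}$. Let $c_\nu$ be the sum of the weights of the monomials of $\phi_\nu$. Each such monomial is obtained by replacing every binomial factor of $\phi_\nu$ by one of its summands. So at $\mu=0$, $s=c$ we have
$$\ell_k\ge b_k,\qquad\ell_k+\ell_{k^+}-\kappa_k=b_k+b_{k^+} .$$
A large multiple of $c$ therefore gives a suitable plane for any given $\mu$.

Apply \eqref{cahen} to each factor $\exp(-e^{\alpha_{j(\nu)}(x)}\phi_\nu)$ in \eqref{Phi}. By \eqref{forms} the integral over $t$ splits into Euler integrals for the unpaired positions and, for the pairs, the integrals
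$$\int_0^\infty\!\!\int_0^\infty p^{a-1}q^{b-1}(p+q)^{-\kappa}e^{-p-q}\,dp\,dq=\frac{\Gamma(a)\Gamma(b)\Gamma(a+b-\kappa)}{\Gamma(a+b)},$$
which are also used in \cite{KK}. In the joint integral over $s$ and $t$, the absolute value of the integrand is $\prod|\Gamma(s_\nu)|$ times an integrable function of $t$ alone. Fubini's theorem gives both the formula and its absolute convergence. \eop

\section{Mellin transforms of Whittaker functions}\label{smellin}

Let $G$ be simple of rank $r$. All the presentations above have the form
\begin{equation}\label{gen}
\Phi_\mu(x)=\int K(s)\exp\Big(-l_0(x)-\sum_{\nu=1}^Ds_\nu l_\nu(x)\Big)ds,
\end{equation}
with real linear forms $l_1,\dots,l_D$ independent of $\mu$.

\begin{proposition}
If a presentation \eqref{gen}, with any kernel $K$, holds for all imaginary $\mu$, then $l_1,\dots,l_D$ span $\h^*$. In particular $D\ge r$.
\end{proposition}

{\bf Proof}. Otherwise they vanish on some $y\ne0$. Then the positive function $\Phi_0(\tau y)$ is an exponential in $\tau\in\R$. Since $\alpha_j(y)\neq0$ for some $j$, this contradicts Lemma \ref{lest}\,b). \eop

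We may therefore take the coordinates of $\sum s_\nu l_\nu$ in the basis of simple roots as $r$ of the integration variables. Then $\Phi_\mu$ appears as the inverse Mellin transform, in the variables $e^{\alpha_j(x)}$, of a $(D-r)$-fold integral. For $\SL(n,\R)$ with $n=3,\dots,8$ this inner integral has $0,1,2,3,4,6$ variables, against $0,1,2,4,6,9$ in Stade's recursion.

\section*{Appendix}
\appendix
\section{Proof of Lemma \ref{lterms}}

We use Bourbaki's numbering for $E_8$, $F_4$ and $G_2$, and subdiagrams keep their labels. Rule $(*)$ gives the layers below. The letter at position $o$ is bold, and dots stand for the preceding blocks in reverse order.
{\small
$$\begin{array}{l|l|c|c|c|c}
&\text{layer}&\text{arrows}&\text{central}&\text{merges}&\text{terms}\\ \hline
E_8&8|7|6|5|4|23|14|35|46|257|468|357|146|235|{\bf4}|\dots&78&3&26&56\\
E_7&7|6|5|4|23|14|35|46|257|46|35|14|23|4|5|6|7&36&0&14&23\\
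E_6&1|3|4|25|46|35|14|23|4|5|6&20&0&8&13\\
D_5&1|3|4|25|4|3|1&8&0&4&5\\
D_4&3|4|25|4|3&6&0&3&4\\ \hline
F_4&1|2|3|24|13|{\bf2}|13|24|3|2|1&14&2&3&14\\
C_3&4|3|{\bf2}|3|4&2&1&1&3\\
C_2&3|{\bf2}|3&0&1&0&2\\ \hline
G_2&2|1|{\bf2}|1|2&2&1&0&4
\end{array}$$}

A {\em merge} $(k,l,l',k^+)$ consists of arrows $k\to l$ and $l'\to k^+$ for which \eqref{ratio} reads $t_k/t_{k^+}=z_kz_{k^+}/(z_lz_{l'})$. It joins two terms of \eqref{layer} into one:
$$\frac{z_l}{z_k}+\frac{z_{k^+}}{z_{l'}}=\frac{z_l}{z_k}\Big(1+\frac{t_k}{t_{k^+}}\Big).$$
Both terms belong to the same $F_j$, since $t_k/t_{k^+}$ is invariant under the Cartan subgroup. The last column of the table is $1+\text{arrows}+\text{central}-\text{merges}$.

In the list of merges, $i_p$ denotes the position of the letter $i$ in the $p$-th block. A star means that the merge with $l$ and $l'$ exchanged is also used. Mirror images are taken by reading the layer backwards.
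\begin{itemize}
\item[$E_8$:] $(8_1,7_2,7_{10},8_{11})$, $(7_2,6_3,6_9,7_{10})$, $(6_3,5_4,5_8,6_9)$, $(5_4,4_5,4_7,5_8)$, $(4_5,2_6,3_6,4_7)^*$, $(3_6,1_7,4_7,3_8)$, $(1_7,3_8,3_{12},1_{13})$, $(4_9,2_{10},5_{10},4_{11})^*$, $(5_{10},6_{11},4_{11},5_{12})$, $(6_{11},5_{12},7_{12},6_{13})^*$, and their mirror images.
\item[$E_7$:] $(6_2,5_3,5_7,6_8)$, $(5_3,4_4,4_6,5_7)$, $(4_4,2_5,3_5,4_6)^*$, $(3_5,1_6,4_6,3_7)$, and their mirror images; in addition $(7_1,6_2,6_8,7_9)$, $(1_6,3_7,3_{11},1_{12})$, $(4_8,2_9,5_9,4_{10})^*$.
\item[$E_6$:] $(1_1,3_2,3_6,1_7)$, $(3_2,4_3,4_5,3_6)$, $(4_3,2_4,5_4,4_5)^*$, $(4_7,2_8,3_8,4_9)^*$, $(5_6,4_7,4_9,5_{10})$, $(6_5,5_6,5_{10},6_{11})$.
\item[$D_5$:] $(1_1,3_2,3_6,1_7)$, $(3_2,4_3,4_5,3_6)$, $(4_3,2_4,5_4,4_5)^*$.
\item[$D_4$:] $(3_1,4_2,4_4,3_5)$, $(4_2,2_3,5_3,4_4)^*$.
\item[$F_4$:] $(2_2,3_3,3_3,2_4)$, $(2_8,3_9,3_9,2_{10})$, $(4_4,3_5,3_7,4_8)$.
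\item[$C_3$:] $(4_1,3_2,3_4,4_5)$.
\end{itemize}
In each entry, $l$ and $l'$ are the only positions between $k$ and $k^+$ whose letters are adjacent to $i_k$. So \eqref{ratio} has the required form; for $l=l'$ we use $\ip{\alpha_2,\alpha_3^\vee}=-2$ in $F_4$. No arrow occurs twice. Let $\mathcal P$ contain the first entries of the merges and the members of the central pairs. The list shows that the pairs $\{k,k^+\}$, $k\in\mathcal P$, are disjoint.

The word for $E_n$ consists of the rows from $E_n$ down to $D_4$, followed by the three layers $2|4|5$, $4|2$ and $4$. Number these last six positions $1,\dots,6$, and add the first two to $\mathcal P$. By \eqref{layer} and \eqref{ratio} they contribute four terms:
$$z_1+\frac{z_2}{z_1}\Big(1+\frac{t_1}{t_5}\Big)+\frac{z_3}{z_2}\Big(1+\frac{t_2}{t_4}\Big)+z_6 .$$
The totals for $E_6,E_7,E_8$ are $13+5+4+4=26$, $26+23=49$ and $49+56=105$. The word for $F_4$ consists of the rows $F_4,C_3,C_2$ and the letter $2$, with $14+3+2+1=20$ terms. The word for $G_2$ consists of its row and the letter $1$, with $5$ terms. \eop

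\section{$G_2$ example}

The word is $2,1,2,1,2,1$, with $\alpha_2$ long. Proposition \ref{pF} gives
$$F_2=\frac1{t_1},\qquad F_1=\frac1{t_2}+\frac{t_1(t_2+t_4)^2}{t_2t_3t_4^2}+\frac{t_1t_2}{t_4^2t_5}+\frac{t_1t_2}{t_4t_5t_6} .$$
With $a=\ip{\mu,\alpha_1^\vee}$ and $b=\ip{\mu,\alpha_2^\vee}$, Theorem \ref{tE} becomes
\begin{align*}
\Phi_\mu(x)={}&\frac{e^{-\mu(x)}}{(2\pi i)^5}\int e^{-s_0\alpha_2(x)-(s_1+s_2+s_3+s_4)\alpha_1(x)}\;
\frac{\Gamma(3a+6b+s_1+s_2+s_3)}{\Gamma(3a+6b+s_1+3s_2+s_3)}\\
&\times\Gamma(b+s_0-s_2-s_3-s_4)\,\Gamma(a+3b+s_1+s_2-s_3-s_4)\,\Gamma(a+2b+s_2)\\
&\times\Gamma(2a+3b+2s_2+2s_3+s_4)\,\Gamma(a+b+s_3+s_4)\,\Gamma(a+s_4)\prod_{\nu=0}^4\Gamma(s_\nu)\,ds_\nu .
\end{align*}
For imaginary $\mu$ one can take $\Re s=(4,2,1,1,1)$.

\begin{thebibliography}{GKLO}
\bibitem[BO]{BO} F. Baudoin, N. O'Connell, Exponential functionals of Brownian motion and class-one Whittaker functions, Ann. Inst. H. Poincar\'e Probab. Statist. 47 (2011).
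\bibitem[BDK]{BDK} N. Belousov, S. Derkachov, S. Khoroshkin, BC Toda chain II: symmetries. Dual picture, arXiv:2603.16387.
\bibitem[BPZ]{BPZ} F. Benini, D. Park, P. Zhao, Cluster algebras from dualities of 2d $\mathcal N=(2,2)$ quiver gauge theories, Comm. Math. Phys. 340 (2015).
\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, Invent. Math. 143 (2001).
\bibitem[BiZ]{BiZ} E. Bisi, N. Zygouras, Point-to-line polymers and orthogonal Whittaker functions, Trans. Amer. Math. Soc. 371 (2019).
\bibitem[Bu]{Bu} D. Bump, Automorphic forms on $GL(3,\R)$, Lecture Notes in Math. 1083, Springer, 1984.
\bibitem[Ch]{Ch} R. Chhaibi, Littelmann path model for geometric crystals, Whittaker functions on Lie groups and Brownian motion, thesis, arXiv:1302.0902.
\bibitem[GKLO]{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, On a Gauss--Givental representation of quantum Toda chain wave function, Int. Math. Res. Not. (2006).
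\bibitem[GLO1]{GLO1} A. Gerasimov, D. Lebedev, S. Oblezin, New integral representations of Whittaker functions for classical Lie groups, arXiv:0705.2886.
\bibitem[GLO2]{GLO2} A. Gerasimov, D. Lebedev, S. Oblezin, Baxter operator and Archimedean Hecke algebra, Comm. Math. Phys. 284 (2008).
\bibitem[IoS]{IoS} N. Iorgov, V. Shadura, Wave functions of the Toda chain with boundary interaction, Theor. Math. Phys. 142 (2005).
\bibitem[IS1]{IS1} T. Ishii, E. Stade, Archimedean zeta integrals on $GL_n\times GL_m$ and $SO_{2n+1}\times GL_m$, Manuscripta Math. 141 (2013).
\bibitem[IS2]{IS2} T. Ishii, E. Stade, Archimedean zeta integrals on $SO_{2n}\times GL_n$ and $Sp_{2n}\times GL_n$, arXiv:2610.36489.
\bibitem[KK]{KK} S. Kharchev, S. Khoroshkin, Mellin--Barnes presentations for Whittaker wave functions, arXiv:1907.00637.
\bibitem[KL]{KL} S. Kharchev, D. Lebedev, Eigenfunctions of $GL(N,\R)$ Toda chain: the Mellin--Barnes representation, JETP Lett. 71 (2000).
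\bibitem[Koi]{Koi} K. Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, Adv. Math. 74 (1989).
\bibitem[KS]{KS} G. Koshevoy, B. Schumann, Redundancy in string cone inequalities and multiplicities in potential functions on cluster varieties, arXiv:2109.14439.
\bibitem[Ko]{Ko} K. Kozlowski, Unitarity of the SoV transform for the Toda chain, Comm. Math. Phys. 334 (2015).
\bibitem[La]{La} T. Lam, Whittaker functions, geometric crystals, and quantum Schubert calculus, arXiv:1308.5451.
\bibitem[Li]{Li} P. Littelmann, Cones, crystals, and patterns, Transform. Groups 3 (1998).
\bibitem[OSZ]{OSZ} N. O'Connell, T. Sepp\"al\"ainen, N. Zygouras, Geometric RSK correspondence, Whittaker functions and symmetrized random polymers, Invent. Math. 197 (2014).
\bibitem[Ri]{Ri} K. Rietsch, A mirror symmetric solution to the quantum Toda lattice, Comm. Math. Phys. 309 (2012).
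\bibitem[St]{St} E. Stade, Mellin transforms of $GL(n,\R)$ Whittaker functions, Amer. J. Math. 123 (2001).
\end{thebibliography}
\end{document}
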